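\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}

\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\B}{\mathscr B}
\newcommand{\V}{\mathscr V}
\newcommand{\Hm}{\mathscr H}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the hydrodynamic limit for flocks\\ with strong attraction-repulsion interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goudon and Mellet have shown that a kinetic population with strong attraction-repulsion interactions takes the shape of a travelling energy minimizer, inside which the velocity obeys the lake equation. We give a shorter proof of their two theorems, for the same kernels and for Lipschitz solutions of the limit system. We let the limit solution travel with the actual center of mass, which removes two singular terms from the modulated energy. We bound the interaction force by a duality argument that covers all exponents at once. The derivation of the lake equation uses no compactness of the flux and no convergence rate for the initial center of mass and mean velocity.
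\end{abstract}

{\small\noindent{\bf Math.~Subject Classification.} 35Q35, 35Q83, 35Q92}

\section{Introduction}

{\bf The kinetic model.}
Consider a population whose phase space density $f_\eps(t,x,v)\geq0$, with $x,v\in\R^N$, obeys
\begin{equation}\label{vlasov}
\pa_t f_\eps+v\cdot\na_x f_\eps-\eps^{-1}\na_x(W*\rho_\eps)\cdot\na_v f_\eps=\lambda\na_v\cdot\big((v-u_{ext})f_\eps\big),
\qquad \rho_\eps=\int f_\eps\ud v.
\end{equation}
The even kernel $W$ repels nearby individuals and attracts distant ones. A drag of intensity $\lambda>0$ pulls the velocities toward a given field $u_{ext}(t,x)$. We take the total mass equal to $1$. A mass $m$ reduces to this case on replacing $(f_\eps,W)$ by $(f_\eps/m,mW)$, which preserves all the assumptions below.

When $\eps$ is small, $\rho_\eps$ has to be an almost minimizer of
\[
\E[\sigma]=\iint W(x-y)\ud\sigma(x)\ud\sigma(y)
\]
among probability measures. We write $\rho_0$ for the minimizer that is centered (its center of mass is $0$), and $\overline{\Omega_0}$ for its support.

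\medskip
\noindent{\bf Hydrodynamic regime.}
Goudon and Mellet \cite{GM} proved that $\rho_\eps$ tends to $\rho(t,x)=\rho_0(x-X(t))$, where
\begin{equation}\label{ode}
X'=V,\qquad V'=\lambda\Big(\int u_{ext}(t,x+X)\ud\rho_0(x)-V\Big).
\end{equation}
Their main result concerns nearly monokinetic data. It states that the flux $j_\eps=\int vf_\eps\ud v$ tends to $\rho\V$, where $\V$ solves the lake equation in the moving set $\Omega(t)=\Omega_0+X(t)$, with outer normal $\nu$:
\begin{equation}\label{lake}
\begin{cases}
\pa_t\rho+\na\cdot(\rho\V)=0&\text{in }\Omega(t),\\
\pa_t(\rho\V)+\na\cdot(\rho\V\otimes\V)+\rho\na P=\lambda\rho(u_{ext}-\V)&\text{in }\Omega(t),\\
\rho(\V-V)\cdot\nu=0&\text{on }\pa\Omega(t).
\end{cases}
\end{equation}
This line of research starts with Brenier \cite{Br}, who introduced the modulated energy to pass from the Vlasov--Poisson system to the incompressible Euler equations. With a fixed confining potential, the lake equation was obtained in \cite{BCGM} for Coulomb repulsion, and in \cite{RS} from particle systems with Riesz repulsion. For the self-consistent attraction in \eqref{vlasov}, we know of no proof other than that of \cite{GM}.

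\medskip
\noindent{\bf The argument: an informal description.}
We keep Brenier's method and depart from \cite{GM} in three places. Let $X_\eps=\int x\rho_\eps\ud x$ and $V_\eps=\int j_\eps\ud x$.
\begin{itemize}
\item[a)] In \cite{GM}, $\rho_\eps$ is compared with the minimizer centered at $X$. The modulated energy then has to contain the terms $\eps^{-1}|X_\eps-X|^2$ and $\eps^{-1}|V_\eps-V|^2$. We carry the limit solution along with $X_\eps$ by a Galilean change of frame. Both terms disappear, and so does the assumption that they vanish initially.

\item[b)] The longest part of the proof in \cite{GM} is the estimate of the force. It treats Coulomb and non-Coulomb repulsion separately, and in the second case it goes through fourfold singular integrals. Here it follows from the duality between $\dot H^s$ and $\dot H^{-s}$, together with the fact that a map close to the identity hardly changes the $\dot H^s$ norm.

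\item[c)] We do not extract a weak limit of $j_\eps$ and identify it afterwards. Our remainder is a fixed function integrated against a difference of densities. For a Lipschitz solution this function is bounded but may be discontinuous, so weak convergence of measures, which is what \cite[Corollary~6.2]{GM} invokes, is not enough by itself. Averaging the change of frame over translations of size $\sqrt\eps$ settles this point.
\end{itemize}

\noindent{\bf Borrowed ideas.}
The coercivity inequality (Lemma~\ref{lem:coer}), the force estimate (Proposition~\ref{prop:force}) and the splitting of the force into a linear and a quadratic part are, in substance, those of \cite{GM}. We prove them here. The treatment of the linear part goes back to \cite{BCGM,RS}. Centering at $X_\eps$ appears in \cite[Remarks~3.2 and~5.5]{GM}, though not in the modulated energy.

Inequality \eqref{comm} is a known commutator estimate \cite{Du,Se}, and its left hand side is read as a derivative along a transport in \cite{LS}; see \cite{HRS} for a review. Smoothing at a small scale is a common device in modulated energy arguments, and rough limit solutions are treated in other settings in \cite{BIR,HRS}. No result of any of these papers is used in the proofs.

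\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:prel} contains the assumptions and the two theorems, and Section~\ref{sec:coer} the coercivity inequality. The density is treated in Section~\ref{sec:dens} and the flux in Section~\ref{sec:flux}. The appendix records two routine approximation arguments.

\section{Preliminaries and Main Results}\label{sec:prel}

\subsection{Notations and Assumptions}

We fix $T>0$. The field $u_{ext}$ is continuous, bounded, and Lipschitz in $x$ uniformly in $t$. Thus \eqref{ode} has a unique global solution for given initial values. We denote by $d_1$ the $1$-Wasserstein distance, and we set
\[
\D[\sigma]=\E[\sigma]-\E[\rho_0]\geq0,\qquad
\|\phi\|_\gamma^2=(2\pi)^{-N}\int_{\xi\neq0}|\xi|^{2\gamma}|\widehat\phi(\xi)|^2\ud\xi .
\]
Recall that $\|\phi\|_1^2=\int|\na\phi|^2$, and that for $0<s<1$ the quantity $\|\phi\|_s^2$ is a constant multiple of the Gagliardo integral $\iint|\phi(x)-\phi(y)|^2|x-y|^{-N-2s}\ud x\ud y$.

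The assumptions on the kernel are those of \cite{GM}. The first theorem needs only the following one.
\begin{itemize}
\item[\bf(H1)] $W:\R^N\to(-\infty,+\infty]$ is even, locally integrable, lower semi-continuous and bounded below, and $\E$ has exactly one centered minimizer $\rho_0$.
\end{itemize}
The second theorem uses four conditions.
\begin{itemize}
\item[\bf(H2a)] $W(x)=K(x)+\beta\Lambda x\cdot x+w(x)$ with $K(x)=-\alpha|x|^p/p$, or $-\alpha\ln|x|$ if $p=0$. Here $\alpha,\beta>0$ and $\Lambda$ is a positive definite diagonal matrix. The function $w$ is even, locally integrable, lower semi-continuous, bounded below, and $o(|x|^2)$ at infinity.
\item[\bf(H2b)] $s:=(p+N)/2$ belongs to $(0,1]$, so that $\widehat K(\xi)=c_0|\xi|^{-2s}$ for $\xi\neq0$, with $c_0>0$. Moreover $\widehat w(\xi)\geq-\kappa\widehat K(\xi)$ for $\xi\neq0$, with $\kappa\in(0,1)$.
\item[\bf(H2c)] $\|\na w\|_s+\|D^2w\|_s<\infty$.
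\item[\bf(H2d)] Let $\zeta=W*\rho_0-\E[\rho_0]$. For each Lipschitz field $U$ with $U\cdot\nu=0$ on $\pa\Omega_0$, there is $C_U>0$ such that $|U\cdot\na\zeta|\leq C_U\,\zeta$ in $\R^N$.
\end{itemize}

\subsection{Solutions of the Vlasov Equation and of the Asymptotic System}

Since $\na W$ is odd, the force tested against a field $b$, namely $\int\sigma\, b\cdot\na(W*\sigma)$, can be written as $\B_b(\sigma,\sigma)$, where
\[
\B_b(\sigma,\sigma')=\frac12\iint\big(b(x)-b(y)\big)\cdot\na W(x-y)\,\sigma(x)\sigma'(y)\ud x\ud y.
\]
We always understand the force in this form. It does not change when a constant is added to $b$.

As in \cite{GM}, weak solutions of \eqref{vlasov} belong to $L^\infty(0,T;L^1)$ and obey the balance of mass, the balance of momentum and the energy inequality. We use nothing else about them. Explicitly, for $t\in[0,T]$, for Lipschitz functions $q(t,x)$ and for bounded Lipschitz fields $b(t,x)$,
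\begin{align}
\Big[\int q\rho_\eps\Big]_0^t&=\int_0^t\!\!\iint(\pa_tq+v\cdot\na q)f_\eps,\label{mass}\\
\Big[\int b\cdot j_\eps\Big]_0^t&=\int_0^t\!\!\iint\Big(v\cdot(\pa_tb+v\cdot\na b)+\lambda b\cdot(u_{ext}-v)\Big)f_\eps-\frac1\eps\int_0^t\B_b(\rho_\eps,\rho_\eps),\label{mom}\\
\Big[\iint\frac{|v|^2}2f_\eps+\frac{\D[\rho_\eps]}{2\eps}\Big]_0^t&\leq\lambda\int_0^t\!\!\iint v\cdot(u_{ext}-v)f_\eps.\label{ener}
\end{align}

For the limit system we follow \cite[Sections~3.3 and~6.1]{GM}, where the velocity and the pressure are extended to the whole space.

\begin{defin}\label{def:strong}
Let $(X,V)$ solve \eqref{ode} and let $\rho=\rho_0(\cdot-X)$. A strong solution of \eqref{lake} is a pair $(\V,P)$ of Lipschitz functions on $[0,T]\times\R^N$ for which \eqref{lake} holds.
\end{defin}

As in \cite{GM}, this formulation presupposes that $\rho_0$ is a function on $\Omega_0$, without which $\rho\na P$ has no meaning. The first and third lines of \eqref{lake} mean that the continuity equation holds in all of $\R^N$. Since $\pa_t\rho=-\na\cdot(\rho V)$, we have
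\begin{equation}\label{cont}
\pa_t\rho+\na\cdot(\rho\V)=\na\cdot\big(\rho(\V-V)\big)=0\qquad\text{in }\R^N.
\end{equation}
By the product rule, the second line of \eqref{lake} then reads
\begin{equation}\label{res}
\rho\, r=0\quad\text{a.e.},\qquad\text{where}\quad r=\pa_t\V+\V\cdot\na\V+\na P+\lambda(\V-u_{ext}).
\end{equation}

\subsection{Limit $\eps\to0$: the Two Theorems}

We consider weak solutions whose initial data satisfy
\begin{equation}\label{init}
\sup_{0<\eps<1}\Big\{\iint(|x|^2+|v|^2)f_\eps(0)+\frac{\D[\rho_\eps(0)]}{\eps}\Big\}<\infty,
\qquad (X_\eps,V_\eps)(0)\to(X^{\rm init},V^{\rm init}).
\end{equation}
From now on, $(X,V)$ is the solution of \eqref{ode} that starts from $(X^{\rm init},V^{\rm init})$, and $\rho=\rho_0(\cdot-X)$.

\begin{theo}\label{th1}
Assume {\bf(H1)} and \eqref{init}. Then, as $\eps\to0$:
\begin{itemize}
\item[(i)] $V_\eps=X_\eps'$ and $X_\eps\to X$ in $W^{2,\infty}(0,T)$; in particular $(X_\eps,V_\eps)\to(X,V)$ uniformly;
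\item[(ii)] $\sup_{[0,T]}d_1(\rho_\eps(t),\rho(t))\to0$;
\item[(iii)] along a subsequence, $j_\eps$ converges weakly-$\star$ on $[0,T]\times\R^N$ to a measure $j$, which is absolutely continuous with respect to $\rho$ and satisfies $\pa_t\rho+\na\cdot j=0$.
\end{itemize}
\end{theo}

\begin{theo}\label{th2}
Assume {\bf(H2a)}--{\bf(H2d)} and \eqref{init}. Let $(\V,P)$ be a strong solution of \eqref{lake}, and set
\[
\Hm_\eps(t)=\frac12\iint|v-\V(t,x)|^2f_\eps(t,x,v)\ud x\ud v+\frac{\D[\rho_\eps(t)]}{2\eps}.
\]
If $\Hm_\eps(0)\to0$, then $\sup_{[0,T]}\Hm_\eps\to0$. Moreover $j_\eps(t)\to\rho(t)\V(t)$ weakly-$\star$ as measures, uniformly in $t\in[0,T]$, and hence also as measures on $[0,T]\times\R^N$.
\end{theo}

These statements contain Theorems~2.2 and~2.3 of \cite{GM}. The latter assumes in addition that the convergence in \eqref{init} holds at the rate $o(\sqrt\eps)$.

\section{Coercivity of the Interaction Energy}\label{sec:coer}

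In this section the assumptions of Theorem~\ref{th2} are in force. We call a probability density \emph{admissible} if its second moment and its energy are finite. We have
\begin{equation}\label{zeta}
\zeta\geq0,\qquad\int\zeta\rho_0=0,\qquad\zeta(x)\geq c|x|^2-C\quad\text{for some }c>0.
\end{equation}
The first property is contained in {\bf(H2d)}, and the second follows from the definition of $\zeta$. The third holds for $W$ by {\bf(H2a)}, and passes to $\zeta$ by Jensen's inequality. In particular $\rho_0$ has compact support and is admissible.

Next, let $\mu\in C_c^\infty(\R^N)$ have zero mean. Plancherel's formula, together with {\bf(H2b)}, {\bf(H2c)} and the Cauchy--Schwarz inequality, gives
\begin{equation}\label{planch}
\int\mu\,K*\mu=c_0\|\mu\|_{-s}^2,\qquad
\int\mu\,w*\mu\geq-\kappa c_0\|\mu\|_{-s}^2,\qquad
\|\na w*\mu\|_{W^{1,\infty}}\leq C\|\mu\|_{-s}.
\end{equation}
The frequency $\xi=0$ plays no role here, and the first two relations extend by density to differences of admissible densities (see Appendix~\ref{app}).

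\begin{lemma}\label{lem:coer}
Every admissible density $\sigma$, with center of mass $h$, satisfies
\[
\int\zeta\sigma+\|\sigma-\rho_0\|_{-s}^2\leq C\big(\D[\sigma]+|h|^2\big).
\]
\end{lemma}

\noindent{\bf Proof.}
The function $\mu=\sigma-\rho_0$ has mean $0$ and first moment $h$. Expanding $\E[\rho_0+\mu]$ therefore gives
\[
\D[\sigma]=2\int\zeta\sigma+\int\mu\,(K+w)*\mu-2\beta\Lambda h\cdot h.
\]
By \eqref{planch}, the middle term is at least $(1-\kappa)c_0\|\mu\|_{-s}^2$.
\QED

\section{The Density and the Center of Mass: Proof of Theorem~\ref{th1}}\label{sec:dens}

Since $v\cdot(u_{ext}-v)\leq|u_{ext}|^2/4$, the energy stays bounded by \eqref{ener}. The second moment in $x$ is then bounded by Gr\"onwall's lemma, using \eqref{mass} with $q=\min(|x|^2,n)$ and $n\to\infty$. Thus
\begin{equation}\label{bounds}
\iint(|x|^2+|v|^2)f_\eps(t)\leq C,\qquad\D[\rho_\eps(t)]\leq C\eps\qquad\text{on }[0,T].
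\end{equation}
Let $\bar\rho_\eps(t,x)=\rho_\eps(t,x+X_\eps(t))$ be the centered density. We claim that
\begin{equation}\label{omega}
\omega_\eps:=\sup_{[0,T]}d_1(\bar\rho_\eps(t),\rho_0)\longrightarrow0.
\end{equation}
Take any $\eps_n\to0$ and $t_n\in[0,T]$. The measures $\bar\rho_{\eps_n}(t_n)$ have bounded second moments, so they are relatively compact for $d_1$. Each limit point is centered, and it minimizes $\E$ by \eqref{bounds} and lower semi-continuity. By {\bf(H1)} it equals $\rho_0$, which proves \eqref{omega}.

Now take $q=x_i$ in \eqref{mass} and a constant $b$ in \eqref{mom}. We obtain $X_\eps'=V_\eps$ and
\[
V_\eps'=\lambda\Big(\int u_{ext}(t,x+X_\eps)\bar\rho_\eps\ud x-V_\eps\Big)
=\lambda\Big(\int u_{ext}(t,x+X_\eps)\ud\rho_0(x)-V_\eps\Big)+O(\omega_\eps).
\]
This is the globally Lipschitz system \eqref{ode} with a vanishing error. Gr\"onwall's lemma gives $(X_\eps,V_\eps)\to(X,V)$ uniformly, and the equation then gives $V_\eps'\to V'$ uniformly. This proves (i). Statement (ii) follows from $d_1(\rho_\eps,\rho)\leq\omega_\eps+|X_\eps-X|$.

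Finally, \eqref{bounds} gives $|\iint\Theta\cdot j_\eps\ud x\ud t|\leq C(\iint|\Theta|^2\rho_\eps\ud x\ud t)^{1/2}$ for all fields $\Theta\in C_c([0,T]\times\R^N)$. So $j_\eps$ has a weak-$\star$ limit point $j$, which satisfies the same bound with $\rho$ in place of $\rho_\eps$. By the Riesz representation theorem, $j$ has a density in $L^2(\rho)$. The continuity equation is linear and passes to the limit.
\QED

Under the assumptions of Theorem~\ref{th2}, Lemma~\ref{lem:coer} and \eqref{bounds} give
\begin{equation}\label{rate}
\int\zeta\bar\rho_\eps(t)+\|\bar\rho_\eps(t)-\rho_0\|_{-s}^2\leq C\eps\qquad\text{on }[0,T].
\end{equation}
This identifies the limit points in the proof of \eqref{omega} directly. Hence \eqref{omega}, (i) and (ii) hold in that setting too.

\section{The Flux: Proof of Theorem~\ref{th2}}\label{sec:flux}

\subsection{Modulated Energy Inequality}

The force term in \eqref{mom} carries a factor $1/\eps$. It is controlled by the following estimate, which we prove in Section~\ref{sec:force}.

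\begin{proposition}\label{prop:force}
Under the assumptions of Theorem~\ref{th2}, let $U$ be a Lipschitz field, constant outside a ball $B_R$, with $\na\cdot(\rho_0U)=0$ in $\R^N$. Then every admissible density $\sigma$, with center of mass $h$, satisfies
\[
|\B_U(\sigma,\sigma)|\leq C\big(\D[\sigma]+|h|^2\big),
\]
where $C$ depends on $U$ only through $R$ and a bound for $\|U\|_{W^{1,\infty}}$.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{th2}.}
By \eqref{zeta} and \eqref{rate}, the integral of $|x|^2\rho_\eps$ outside a large fixed ball is $O(\eps)$. Cutting off $\V$ and $P$ outside such a ball, chosen to contain all the $\Omega(t)$, affects neither the hypothesis nor the conclusion. We may therefore assume that $\V$ and $P$ have compact support. The function $r$ in \eqref{res} is then bounded.

\medskip
\noindent{\it Step 1: moving the limit solution.}
For a parameter $h\in\R^N$ with $|h|\leq\sqrt\eps$, set
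\[
a(t)=X_\eps(t)-X(t)-h,\qquad b(t,x)=\V(t,x-a(t))+a'(t),\qquad q(t,x)=P(t,x-a(t)).
\]
Below, $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly in $t$, $x$ and $h$. By Theorem~\ref{th1}(i), $a$, $a'$ and $a''$ are $o(1)$. Hence $b=\V+o(1)$, and the chain rule gives
\begin{align}
\pa_tb+b\cdot\na b+\lambda(b-u_{ext})&=r(t,x-a)-\na q+o(1),\label{eqb}\\
\pa_tq+b\cdot\na q&=(\pa_tP+\V\cdot\na P)(t,x-a).\label{eqq}
\end{align}
The error in \eqref{eqb} is $a''+\lambda a'+\lambda\big(u_{ext}(t,x-a)-u_{ext}(t,x)\big)$.

\medskip
\noindent{\it Step 2: the balance laws.}
Subtract \eqref{mom} from \eqref{ener}, and add \eqref{mass} with the test function $|b|^2/2$. The left hand side is the increment of $\frac12\iint|v-b|^2f_\eps+\D[\rho_\eps]/(2\eps)$, and this quantity equals $\Hm_\eps+o(1)$ by \eqref{bounds}. Since $\Hm_\eps(0)\to0$, we obtain
\begin{equation}\label{rel}
\Hm_\eps(t)\leq\frac1\eps\int_0^t\B_b(\rho_\eps,\rho_\eps)
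+\int_0^t\!\!\iint(b-v)\cdot\big(\pa_tb+v\cdot\na b+\lambda(v-u_{ext})\big)f_\eps+o(1).
\end{equation}

For the first term, let $U=\V(t,\cdot+X(t))-V(t)$. By \eqref{cont}, this field satisfies the assumptions of Proposition~\ref{prop:force}, uniformly in $t$. At each time, $b$ differs from $U(\cdot-X_\eps+h)$ by a constant vector. Therefore
\[
\B_b(\rho_\eps,\rho_\eps)=\B_U\big(\bar\rho_\eps(\cdot-h),\bar\rho_\eps(\cdot-h)\big)\leq C\big(\eps\Hm_\eps+|h|^2\big).
\]

In the second term, \eqref{eqb} and Young's inequality bound the factor multiplying $f_\eps$ by
\[
C|v-b|^2+|r(t,x-a)|^2+(v-b)\cdot\na q+o(1).
\]
Put $\sigma_h(t,x)=\rho_\eps(t,x+a)=\bar\rho_\eps(t,x-X-h)$. By \eqref{mass} and \eqref{eqq},
\[
\int_0^t\!\!\iint(v-b)\cdot\na q\,f_\eps=\Big[\int P\sigma_h\Big]_0^t-\int_0^t\!\!\int(\pa_tP+\V\cdot\na P)\sigma_h.
\]
By \eqref{cont}, we may replace $\sigma_h$ by $\sigma_h-\rho$ on the right. The bracket is then $O(\omega_\eps+|h|)=o(1)$. Likewise $\int|r|^2\sigma_h=\int|r|^2(\sigma_h-\rho)$ by \eqref{res}. Thus \eqref{rel} becomes
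\begin{equation}\label{gron}
\Hm_\eps(t)\leq C\int_0^t\Hm_\eps+C\frac{|h|^2}{\eps}+\int_0^t\!\!\int G\,(\sigma_h-\rho)+o(1),
\end{equation}
where $G=|r|^2-\pa_tP-\V\cdot\na P$ is bounded and depends neither on $\eps$ nor on $h$.

\medskip
\noindent{\it Step 3: averaging in $h$.}
If $G$ is continuous, it is enough to take $h=0$. In general, fix $\theta\in(0,1)$ and put $\delta=\theta\sqrt\eps$. Integrate \eqref{gron} against $\eta_\delta(h)\ud h$, where $\eta_\delta$ is a standard mollifier supported in $B_\delta$. The average of $\sigma_h-\rho$ is the translate by $X(t)$ of
\[
(\eta_\delta*\rho_0-\rho_0)+\eta_\delta*(\bar\rho_\eps-\rho_0).
\]
The first term tends to $0$ in $L^1$. For fixed $t$, the second tends to $0$ in distributions, and \eqref{rate} gives
\[
\|\eta_\delta*(\bar\rho_\eps-\rho_0)\|_{L^2}\leq C\delta^{-s}\|\bar\rho_\eps-\rho_0\|_{-s}\leq C\delta^{-1}\sqrt\eps=C/\theta.
\]
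It therefore tends to $0$ weakly in $L^2$. Its tails are uniformly small in $L^1$ by \eqref{bounds}, so it tends to $0$ against every bounded function.

Hence the average of $\int G(\sigma_h-\rho)\ud x$ tends to $0$ for a.e.\ $t$. Being bounded by $2\|G\|_{L^\infty}$, it tends to $0$ in $L^1(0,T)$. For fixed $\theta$ we are left with
\[
\Hm_\eps(t)\leq C\int_0^t\Hm_\eps+C\theta^2+o(1),
\]
where $C$ does not depend on $\theta$. Gr\"onwall's lemma gives $\limsup_{\eps\to0}\sup_{[0,T]}\Hm_\eps\leq C\theta^2$. Letting $\theta\to0$ proves the first claim.

Finally, for any bounded Lipschitz function $\varphi(x)$,
\[
\Big|\int\varphi\,(j_\eps-\rho\V)\ud x\Big|\leq\|\varphi\|_{L^\infty}\sqrt{2\Hm_\eps}+\mathrm{Lip}(\varphi\V)\,d_1(\rho_\eps,\rho),
\]
and the right hand side tends to $0$ uniformly on $[0,T]$.
\QED

\subsection{Proof of Proposition~\ref{prop:force}}\label{sec:force}

With $\mu=\sigma-\rho_0$, we have
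\[
\B_U(\sigma,\sigma)=2\B_U(\sigma,\rho_0)-\B_U(\rho_0,\rho_0)+\B_U(\mu,\mu).
\]
We shall show that
\begin{equation}\label{two}
|\B_U(\sigma,\rho_0)|\leq C\int\zeta\sigma,\qquad
|\B_U(\mu,\mu)|\leq C\big(\|\mu\|_{-s}^2+|h|^2\big),\quad\text{where }h=\int x\mu.
\end{equation}
The first bound with $\sigma=\rho_0$ gives $\B_U(\rho_0,\rho_0)=0$, so the proposition follows from \eqref{two} and Lemma~\ref{lem:coer}. By density (Appendix~\ref{app}), it suffices to prove the first bound for $0\leq\sigma\in C_c^\infty$, and the second for $\mu\in C_c^\infty$ with zero mean.

\medskip
\noindent{\bf The linear part.}
Since $U$ is Lipschitz and $\na\cdot(\rho_0U)=0$, the flow of $U$ preserves $\rho_0$, and therefore its support. So $U\cdot\nu=0$ on $\pa\Omega_0$, and {\bf(H2d)} applies.

Moreover one can take $C_U\leq C\|U\|_{W^{1,\infty}}$. This is the Banach--Steinhaus theorem, applied on the space of tangent $W^{1,\infty}$ fields to the linear forms $U\mapsto U(x)\cdot\na\zeta(x)/\zeta(x)$, where $\zeta(x)>0$. Now
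\[
2\B_U(\sigma,\rho_0)=\int\sigma\,U\cdot\na\zeta+\int\rho_0\,U\cdot\na(W*\sigma),
\]
and the last integral vanishes because $\na\cdot(\rho_0U)=0$. This gives the first bound in \eqref{two}.

\medskip
\noindent{\bf The quadratic part.}
After subtracting a constant, we may assume that $U$ is supported in $B_R$. Write
\[
\B_U(\mu,\mu)=\int\mu\,U\cdot\na\phi+\int\mu\,U\cdot F,\qquad\phi=K*\mu,\qquad F=\na w*\mu-2\beta\Lambda h.
\]
Since $s\leq1$, duality and \eqref{planch} give
\[
\Big|\int\mu\,U\cdot F\Big|\leq\|\mu\|_{-s}\|U\cdot F\|_{H^1}\leq C\|\mu\|_{-s}\|F\|_{W^{1,\infty}}\leq C\|\mu\|_{-s}\big(\|\mu\|_{-s}+|h|\big).
\]

For the other term, let $\phi_\tau(x)=\phi(x+\tau U(x))$. For small $\tau$, the map $x\mapsto x+\tau U(x)$ is a bijection of $\R^N$ that changes distances and volumes by factors $1+O(\tau)$. A change of variables in the Dirichlet or Gagliardo integral thus gives $\|\phi_\tau\|_s\leq(1+C|\tau|)\|\phi\|_s$. As $\|\phi\|_s=c_0\|\mu\|_{-s}$, we get from \eqref{planch}
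\[
\int\mu\,(\phi_\tau-\phi)\leq\|\mu\|_{-s}\|\phi_\tau\|_s-c_0\|\mu\|_{-s}^2\leq C|\tau|\,\|\mu\|_{-s}^2.
\]
Dividing by $|\tau|$ and letting $\tau\to0$ from both sides yields
\begin{equation}\label{comm}
\Big|\int\mu\,U\cdot\na(K*\mu)\Big|\leq C\|\mu\|_{-s}^2.
\end{equation}
This proves the second bound in \eqref{two}.
\QED

\appendix
\section{Two Approximation Arguments}\label{app}

\noindent{\bf The zero frequency in \eqref{planch}.}
Let $k$ be $K$ or $w$. Choose $\psi$ with $\widehat\psi\in C_c^\infty$, $0\leq\widehat\psi\leq1$ and $\widehat\psi=1$ near $0$, and set $\psi_L=L^{-N}\psi(\cdot/L)$. Since $k$ is locally integrable and $o(|x|^2)$, the functions
\[
D^2(k*\psi_L)(x)=L^{-2}\int k(x-Lz)D^2\psi(z)\ud z
\]
tend to $0$ locally uniformly as $L\to\infty$. A function $\mu\in C_c^\infty$ with zero mean is the divergence of a $C_c^\infty$ field, so $\int\mu\,k*\mu$, $\na k*\mu$ and $D^2k*\mu$ involve only $D^2k$. They are therefore the limits of the same expressions for the kernel $k-k*\psi_L$. Its Fourier transform $(1-\widehat\psi(L\xi))\widehat k(\xi)$ vanishes near $0$, and Plancherel's formula applies to it directly.

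\medskip
\noindent{\bf Reduction to smooth functions.}
Let $J$ be the Bessel kernel, defined by $\widehat J=(1+|\xi|^2)^{-s}$. It is positive and bounded away from the origin. Near the origin it is comparable to $|x|^{2s-N}$, to $-\ln|x|$ or to $1$, according as $2s<N$, $2s=N$ or $2s>N$ \cite{AS}. Thus $1+J$ is comparable to $1+\max(K,0)$. Consider the space $\mathcal X$ of integrable functions for which the norm
\[
\|\sigma\|_{\mathcal X}=\int(1+|x|^2)|\sigma|+\big\||\sigma|\big\|_{H^{-s}},\qquad
\big\||\sigma|\big\|_{H^{-s}}^2=\iint J(x-y)|\sigma(x)||\sigma(y)|\ud x\ud y,
\]
is finite. It contains every admissible density $\sigma$. The truncations $\sigma\mathbf 1_{\{\sigma\leq n,\,|x|\leq n\}}$ converge to $\sigma$ in $\mathcal X$ by dominated convergence. The mollifications of a truncation converge to it in $L^2$, with supports in a fixed ball, and hence in $\mathcal X$. After normalizing the mass, $\sigma$ is thus a limit in $\mathcal X$ of probability densities in $C_c^\infty$.

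It remains to see that the quantities we use are continuous on $\mathcal X$. By {\bf(H2c)}, $w_1=w-w*\psi$ belongs to $H^2$. By {\bf(H2a)}, $w*\psi$ and its gradient are $O(1+|x|^2)$. With $z=x-y$, the kernels $K(z)$, $w(z)$, $W(z)$ and $(U(x)-U(y))\cdot\na W(z)$ are therefore bounded in absolute value by
\[
C\big(1+|z|^2+J(z)+\ell(z)\big),\qquad\ell=|w_1|+|\na w_1|\in H^1.
\]
The term $J$ is controlled by the Cauchy--Schwarz inequality in $H^{-s}$, and the term $\ell$ by $\|\ell*|\sigma|\|_{L^\infty}\leq\|\ell\|_{H^s}\||\sigma|\|_{H^{-s}}$. So the four kernels define absolutely convergent, continuous bilinear forms on $\mathcal X$.

Finally, let $\mu_n\to\mu$ in $\mathcal X$, with $\mu_n\in C_c^\infty$ of zero mean. The first identity in \eqref{planch} shows that $(\mu_n)$ is a Cauchy sequence for $\|\cdot\|_{-s}$. Since $\widehat{\mu_n}\to\widehat\mu$ uniformly, $\|\mu_n-\mu\|_{-s}\to0$.

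\end{document}
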